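# Simultaneously smooth values and the limit of the sieve

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $F$ be an integer polynomial whose irreducible factors have maximal degree $D$, attained by $k$ distinct factors. Dartyge, Martin and Tenenbaum proved in 2001 that a positive proportion of the values $F(n)$, $n\le x$, have no prime factor above $x^{D-1/k+\varepsilon}$. We replace the saving $1/k$ by $(\tfrac12-o(1))\frac{\log k}{k}$ as $k\to\infty$, and obtain half of this saving at prime arguments. Both results come from a sieve for $k$ integers with joint level of distribution $x^\theta$, which saves $(\frac\theta2-o(1))\frac{\log k}{k}$. We then prove that this sieve is asymptotically optimal, including the constant. By moment matching, we construct $k$ random integers of size $x$ with level of distribution $x^\theta$, one of which always has a prime factor above $x^{1-(\theta/2+o(1))(\log k)/k}$.

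## 1 Introduction

An integer is $y$-smooth, or $y$-friable, if its largest prime factor $P^+(n)$ is at most $y$. For a fixed polynomial $F$ and any $\varepsilon>0$, a positive proportion of the values $F(n)$, $n\le x$, are expected to be $x^\varepsilon$-smooth (Martin, 2002). Algebraic identities give sparse families of smooth values (Balog and Wooley, 1998; Bober et al., 2020). Results for a positive proportion of $n$ are much weaker. For a general polynomial they rest on the level of distribution, that is, on counting the $n$ for which $F(n)$ has a prescribed divisor of size up to about $x$.

Suppose that $F$ has $k$ distinct irreducible factors of the top degree $D$. Improving on Martin (1998), Dartyge, Martin and Tenenbaum (2001) showed that $F(n)$ is $x^{D-1/k+\varepsilon}$-smooth for a positive proportion of $n$. Mounier (2024) obtained explicit proportions for irreducible $F$ and anticipates the same range for general $F$. For $k$ consecutive integers one can also use multiplicative structure. In this way Hildebrand (1989) reached the exponent $e^{-1/(k-1)}$, Tao and Teräväinen (2019) improved the underlying density theorem, and OpenAI (2026b) proved the full joint law for $k=2$. For large $k$, the bounds of Hildebrand and of Tao and Teräväinen again save only $(1+o(1))/k$.

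There are two reasons why $1/k$ is a natural stopping point. Giving each of $k$ values a divisor of size $x^\eta$ requires a modulus of size $x^{k\eta}$. Also, each value fails to save $\eta$ with probability about $\eta$, so a union bound requires $k\eta<1$. We ask whether the level of distribution can give more, and if so, how much.

Our sieve weights belong to the multidimensional Selberg sieve of Maynard (2015) and Polymath (2014). Truncated products of divisor sums that make many shifts composite were used by OpenAI (2026a) for long gaps between primes; see also Freiberg (2026) and Radomskii (2026). We take that general form of weight from this work. Here the weight must exclude, in each coordinate, the positive proportion of integers with a small smooth part. Our converse is a sieve counterexample in the tradition of Selberg (1991). It uses the duality between moment matching and polynomial inequalities, which is standard in the study of bounded independence (Bazzi, 2009). The inequality we need is of the restricted-range type studied by Mhaskar and Saff (1985).

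We make three contributions.

1. We show that level $x^\theta$ forces $k$ integers to have smooth divisors larger than $x^\eta$ simultaneously, with positive probability, for $\eta=(\frac\theta2-o(1))\frac{\log k}{k}$.
2. We show that $\theta/2$ cannot be increased. This applies to every argument that uses only the level of distribution and the sizes of the integers.
3. We improve the saving of Dartyge, Martin and Tenenbaum by a factor $(\frac12-o(1))\log k$ for all polynomials with $k$ large, and prove an analogue at prime arguments.

Section 2 describes the sieve problem. Section 3 states the two matching bounds and explains their proofs, Section 4 treats polynomial values, and Section 5 lists what remains open. Complete proofs are in the appendix.

## 2 Setup and Notation

### 2.1 The Sieve Problem

Fix $k$ and $\theta\in(0,1)$. For each large $x$ let $(n_1,\dots,n_k)$ be a random vector of positive integers with $n_i\le x^{O(1)}$. We say that this family has *level $\theta$* if there are multiplicative functions $g_1,\dots,g_k$ satisfying the following two assumptions.

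**Assumption 1 (Dimension one).** We have $0\le g_i(p)\ll 1/p$, and $\sum_{y<p\le y^u}g_i(p)\to\log u$ as $y\to\infty$ for every fixed $u>1$.

**Assumption 2 (Level of distribution).** For every fixed $a>0$, as $x\to\infty$,
$$
\sum_{d_1\cdots d_k\le x^\theta}\Big|\,\mathbb P(d_i\mid n_i\text{ for all }i)-\prod_{i=1}^k g_i(d_i)\Big|\to0,
$$
where the $d_i$ are squarefree with all prime factors above $x^a$.

The *sieve limit* $\eta^*(k,\theta)$ is the supremum of those $\eta$ for which every family of level $\theta$ with $n_i\le x$ satisfies
$$
\liminf_{x\to\infty}\mathbb P\big(\max_i P^+(n_i)\le x^{1-\eta}\big)>0 .
$$

### 2.2 Buchstab's Function and Other Notation

We write $t(d)=\log d/\log x$, and $\gamma$ for Euler's constant. Buchstab's function $\omega$ on $[1,\infty)$ satisfies
$$
\omega(u)\,du=\sum_{r\ge1}\frac1{r!}\Big(\mathbf 1_{u>1}\frac{du}{u}\Big)^{*r},\qquad \tfrac12\le\omega\le1,\qquad \omega(u)=e^{-\gamma}+O(e^{-u}).\tag{1}
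$$
The number of $n\le X$ with no prime factor up to $y$ is
$$
\frac{X\omega(\log X/\log y)-y}{\log y}+O\Big(\frac X{\log^2y}\Big)\qquad(2\le y\le X).\tag{2}
$$
See Tenenbaum (2015, Chapter III.6) for these facts.

We always choose $k$ large first and then let $x\to\infty$. The symbol $o_k(1)$ denotes a quantity that tends to zero as $k\to\infty$, once $x$ is large enough. For real $y\ge0$ we write $y!=\Gamma(y+1)$.

## 3 The Sieve Limit

### 3.1 Lower Bound

**Theorem 1.** *Let $\theta,\varepsilon\in(0,1)$ and $k\ge k_0(\theta,\varepsilon)$, and put*
$$
\eta=(1-\varepsilon)\frac{\theta\log k}{2k}.
$$
*For every family of level $\theta$, the following event has probability bounded away from zero as $x\to\infty$: each $n_i$ has a divisor larger than $x^\eta$ whose prime factors are at most $x^{1/\log^2k}$.*

The proof starts from a divisor sum $w$ in one variable that vanishes on integers lacking such a divisor. Its cost is the mean of $t(d)$ in its orthogonal expansion, and this is only about $\eta/\log k$. Costs add over the coordinates and are sharply concentrated. Hence the product of $k$ copies of $w$ can be truncated at level $x^{\theta/2}$ with negligible loss, provided $k\eta/\log k<\theta/2$. We then sum the square of the truncated product.

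### 3.2 Upper Bound

**Theorem 2.** *Let $\theta,\varepsilon\in(0,1)$ and $k\ge k_0(\theta,\varepsilon)$, and put*
$$
\eta=(1+\varepsilon)\frac{\theta\log k}{2k}.
$$
*There is $\delta>0$ such that for all large $x$ there are random integers $n_1,\dots,n_k\in(x/2,x]$ with*
$$
\sum_{d_1\cdots d_k\le x^\theta}\Big|\,\mathbb P(d_i\mid n_i\text{ for all }i)-\frac1{d_1\cdots d_k}\Big|\le x^{-\delta}
\qquad\text{and}\qquad
\max_iP^+(n_i)>x^{1-\eta}\ \text{ almost surely}.
$$
*The sum is over all positive integers $d_i$.*

To prove this, we write a uniform integer as a mixture over $O(\log k)$ hidden states. The deepest state consists of integers with a small smooth part and no prime factors in a long intermediate range. Divisibility probabilities then become polynomial moments of the numbers of coordinates in each state. We match these moments with a law under which every state is always well populated. By duality this needs an $L^1$ inequality on $k$ coordinates. We deduce it from an $L^2$ inequality on $2k$ coordinates, and this doubling produces the same factor $\frac12$ as the squaring in Theorem 1.

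Together the two theorems determine the limit.

**Corollary 1.** *For each fixed $\theta\in(0,1)$,*
$$
\eta^*(k,\theta)=\Big(\frac\theta2+o(1)\Big)\frac{\log k}{k}\qquad(k\to\infty).
$$

## 4 Polynomial Values

**Theorem 3.** *Let $\varepsilon>0$ and $k\ge k_0(\varepsilon)$. Suppose that the irreducible factors of $F\in\mathbb Z[X]$ have maximal degree $D\ge1$, and that exactly $k$ non-proportional factors have this degree. Then for all large $x$,*
$$
\#\Big\{n\le x:\ P^+(|F(n)|)\le x^{D-(1/2-\varepsilon)(\log k)/k}\Big\}\gg_{F,\varepsilon}x .
$$
*If $F(0)\ne0$, then also*
$$
\#\Big\{p\le x:\ P^+(|F(p)|)\le x^{D-(1/4-\varepsilon)(\log k)/k}\Big\}\gg_{F,\varepsilon}\frac x{\log x}.
$$

The threshold $k_0$ does not depend on $D$ or on the coefficients of $F$. When $D=1$, the theorem covers $k$ consecutive integers and $k$ shifts of a prime.

## 5 Discussion

We determined, to leading order in $k$, how smooth $k$ integers can be made simultaneously using their level of distribution. The conjecture that $F(n)$ is $x^\varepsilon$-smooth with positive density is not proved here, and Theorem 2 shows that it needs further input. Theorem 2 places no restriction on methods that use such input, for example the multiplicative structure available for linear factors.

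Our results are asymptotic in $k$. We have not computed $k_0$, and we claim no improvement for small $k$. The second-order term of $\eta^*(k,\theta)$ and its exact value for fixed $k\ge2$ remain to be found.

# Appendix

## A Proof of Main Results

### A.1 Proof of Theorem 1

Put $T=(\log k)^{-2}$. The constants $a\in(0,1)$ and $K\ge1/a$ will depend only on $\varepsilon$.

**Step 1: The independent model.** Fix a coordinate and drop its index. We use only primes $p\in(x^{a\eta},x^T]$ with $g(p)>0$. Call $p$ *small* if $p\le x^\eta$ and *large* otherwise. Let the $X_p$ be independent Bernoulli variables with means $g(p)$. For squarefree $d$ composed of these primes, put
$$
X_d=\prod_{p\mid d}X_p,\qquad
\chi_d=\prod_{p\mid d}\frac{g(p)-X_p}{\sqrt{g(p)(1-g(p))}},\qquad
m(d)=\prod_{p\mid d}\frac{g(p)}{1-g(p)}.
$$
The $\chi_d$ form an orthonormal basis, and $\chi_d=\sqrt{m(d)}$ when all $X_p$ vanish.

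For $f=\sum_d\hat f(d)\chi_d$, let $\mathcal E(f)=\sum_d t(d)\hat f(d)^2$, and let $f^{\le s}$ be the part with $t(d)\le s$. We say that $f$ has level at most $s$ if $f=f^{\le s}$. Equivalently, $f$ is a combination of the $X_d$ with $t(d)\le s$.

The coordinate is *bad* if $\prod_{X_p=1}p\le x^\eta$. It suffices to show that, with $X_p=\mathbf 1_{p\mid n_i}$ in coordinate $i$, no coordinate is bad with probability $\gg1$.

**Step 2: A weight vanishing on bad coordinates.** Let $I$ be the indicator that the product of the small primes with $X_p=1$ is at most $x^\eta$. Let $N$ be the number of those primes. Expand $I=\sum_dc_dX_d$. By Möbius inversion, $|c_d|\le2^r$ when $d$ has $r$ prime factors.

Let $A$ be the part of this sum with $r\le K$. Then $A=I$ when $N\le K$, and always $|A|\le3^N$. In particular $A=1$ when $I=1$, since then $N\le1/a$. By Assumption 1 and (1),
$$
\limsup_{x\to\infty}\|A\|^2\le\limsup_{x\to\infty}\big(\mathbb E I+2^{-K}\mathbb E\,18^N\big)\le a\Big(1+\int_1^{1/a}\omega\Big)+2^{-K}a^{-17}.
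$$
Choose $a$ small and then $K$ large, so that $\|A\|^2\le(1+\varepsilon/4)e^{-\gamma}<1$ for large $x$. The level of $A$ is at most $K\eta$.

Next let $d$ range over squarefree products of large primes with $1<d\le x^T$, and define
$$
Z=\sum_d\frac{m(d)}{t(d)},\qquad h=\frac1Z\sum_d\frac{\sqrt{m(d)}}{t(d)}\chi_d .
$$
Then $h$ has mean zero, $\mathcal E(h)=1/Z$, and $h=1$ when $X_p=0$ for all large $p$. By Assumption 1 and (1), as $x\to\infty$,
$$
Z\to\frac1\eta\int_1^{T/\eta}\frac{\omega(u)}u\,du=(e^{-\gamma}+o_k(1))\frac{\log k}\eta,
\qquad
Z^2\|h\|^2\to\frac1{\eta^2}\int_1^{T/\eta}\frac{\omega(u)}{u^2}\,du\le\frac1{\eta^2}.
$$
So $\|h\|^2=O(\log^{-2}k)$.

Set $w=1-Ah$. This function vanishes on a bad coordinate and has level at most $T+K\eta\le2T$. Since $A$ and $h$ are independent, $\|w\|\ge1$ and
$$
\mathcal E(w)\le\|A\|^2\big(Z^{-1}+K\eta\|h\|^2\big)\le\big(1+\tfrac\varepsilon4+o_k(1)\big)\frac\eta{\log k}\le\big(1-\tfrac\varepsilon2\big)\frac\theta{2k}.\tag{3}
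$$

Let $f^\flat$ be obtained from $f$ by setting $X_p=0$ for all large $p$. This does not raise the level. For $s\ge0$,
$$
(w^{\le s})^\flat=1-\sum_d\hat h(d)\sqrt{m(d)}\,A^{\le s-t(d)} .
$$
The coefficients in this sum are nonnegative and add up to one. Therefore
$$
\|(w^{\le s})^\flat\|\le2.\tag{4}
$$

**Step 3: Truncating the product.** Take independent models for the $k$ coordinates, with weights $w_1,\dots,w_k$, and define
$$
W=\sum_{t(d_1)+\dots+t(d_k)\le\theta/2}\ \prod_{i=1}^k\frac{\hat w_i(d_i)\chi_{i,d_i}}{\|w_i\|}.
$$
Let $E_1,\dots,E_k$ be independent, with $E_i=t(d)$ for $d$ drawn with probability $\hat w_i(d)^2/\|w_i\|^2$. Then $0\le E_i\le2T$, and $\sum_i\mathbb EE_i\le(1-\varepsilon/2)\theta/2$ by (3). Chernoff's bound gives
$$
\rho:=\mathbb P\Big(\sum_iE_i>\frac\theta2-2T\Big)\le\exp(-c\log^2k),\qquad c=c(\theta,\varepsilon)>0.
$$
In particular $\|W\|^2\ge1-\rho$.

Fix $i$ and group the terms of $W$ according to $(d_j)_{j\ne i}$. The factor in coordinate $i$ is $w_i^{\le s}/\|w_i\|$, where $s=\theta/2-\sum_{j\ne i}t(d_j)$. Obtain $W_i$ from $W$ by deleting the groups with $s\ge2T$ and replacing $w_i^{\le s}$ by $(w_i^{\le s})^\flat$ in the others.

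If coordinate $i$ is bad, the deleted groups vanish and the replacement changes nothing, so $W=W_i$. By orthogonality and (4), $\|W_i\|^2\le4\rho$. Hence the function
$$
\Lambda=W^2-\sum_{i=1}^kW_i^2
$$
is nonpositive whenever some coordinate is bad. Its mean in the model is at least $1-(4k+1)\rho\ge1/2$.

**Step 4: Return to the integers.** Constants may now depend on $k$ and on the family, but not on $x$. Every $d$ that occurs has $O(1)$ prime factors, and $\sum_dg(d)=O(1)$. The formulas for $A$ and $h$ give $\hat w(d)\ll\sqrt{m(d)}$, and
$$
\sqrt{m(d)}\,\chi_d=\prod_{p\mid d}\frac{g(p)-X_p}{1-g(p)}.
$$
It follows that $W$ and the $W_i$ are combinations, with bounded coefficients, of monomials $\prod_iX_{i,d_i}$ with $d_1\cdots d_k\le x^{\theta/2}$. The same holds for $\Lambda$ with $d_1\cdots d_k\le x^\theta$.

Substitute $X_{i,p}=\mathbf 1_{p\mid n_i}$. Assumption 2 gives $\mathbb E\Lambda\ge1/2-o(1)$. Also $\Lambda=O(1)$, because each $n_i$ has $O(1)$ prime factors above $x^{a\eta}$. So with probability $\gg1$ no coordinate is bad. ∎

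### A.2 Proof of Theorem 2

We use two moment matching results, both proved in Appendix B.

For the first, let $\mathcal S$ be a finite set with positive probabilities $q_s$. Let $(V_u)_{u\ge0}$ be an increasing, right-continuous family of spaces of real functions on $\mathcal S$. Assume that they contain the constants and satisfy $V_uV_{u'}\subseteq V_{u+u'}$. Put
$$
\mathcal K_u(s)=\max\{\varphi(s)^2:\ \varphi\in V_u,\ \mathbb E_q\varphi^2\le1\}.
$$

**Proposition 1.** *Fix $\theta,\delta_1\in(0,1)$ and $C_1\ge1$. There is $b>0$ such that the following holds for all large $k$. Put $e_*=(\log k)/(C_1k)$, and suppose:*

1. *$|\mathcal S|\le C_1\log k$, the space $V_u$ consists of constants for $u<e_*$, and $V_T=\mathbb R^{\mathcal S}$ for some $T\le C_1(\log k)^{-3}$;*
2. *$\int_{e_*}^\infty\mathcal K_u(s)u^{-2}\,du\le(1-\delta_1)\,2k/\theta$ for every $s$;*
3. *$\mathcal S$ can be ordered so that, whenever $s'$ immediately follows $s$, we have $C_1^{-1}\le q_s/q_{s'}\le C_1$, and $\varphi(s)=\varphi(s')$ for all $\varphi\in V_u$ with $u<e_*/q_s$.*

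*Then there is a random $(s_1,\dots,s_k)\in\mathcal S^k$ in which each state $s$ always occurs at least $bkq_s$ times, and*
$$
\mathbb E\prod_i\varphi_i(s_i)=\prod_i\mathbb E_q\varphi_i\qquad\text{whenever }\varphi_i\in V_{u_i}\text{ and }\sum_iu_i\le\theta .
$$

The second result is known up to its constant (Boppana et al., 2019).

**Lemma 1.** *For integers $N,R\ge1$ there is a law on $\{0,1\}^N$ that has the same expectations as the uniform law on polynomials of degree at most $R$, and under which there are always at least $N/2-\sqrt{2NR}$ ones.*

Fix $\xi>0$, small in terms of $\varepsilon$. Let $U$ be the uniform law on the integers in $(x/2,x]$. For a measure $\sigma$ on the integers, write $\sigma[d]$ for the mass of the multiples of $d$.

**Step 1: Nested laws.** Let $\beta$ be the law on the integers $m\in(x^{\xi\eta},x^\eta/2]$ with $\beta(m)\propto1/m$. Then
$$
\beta[d]=1/d+O(x^{-\xi\eta}).\tag{5}
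$$
For $\eta\le t\le1/3$, let $B_t$ be the law of $mr$. Here $m\sim\beta$, and $r$ is uniform among the integers with $mr\in(x/2,x]$ and no prime factor up to $x^t$. The factorization $mr$ is unique, and
$$
B_t[d]=\beta[d]\qquad(d\le x^t).\tag{6}
$$
By (1) and (2), for $X\ge x^{1/2}$ and large $x$, the number of $r\in(X/2,X]$ with no prime factor up to $x^t$ is
$$
e^{-\gamma+O(t)}\frac X{2t\log x},\tag{7}
$$
with an absolute implied constant. So on its support, $B_t$ has density $e^{\gamma+O(t)}t/((1-\xi)\eta)$ with respect to $U$. Put
$$
\lambda(t)=(1-2\xi)e^{-\gamma-C_0t}\,\eta/t,
$$
where $C_0$ is a large absolute constant. Then
$$
\lambda(\eta)B_\eta\le U,\qquad \lambda(t')B_{t'}\le\lambda(t)B_t\quad\text{for }\tfrac32t\le t'\le\tfrac13.\tag{8}
$$

**Step 2: Hidden states.** Put $\Delta=1/\xi$, $t_j=\eta e^{j\Delta}$ and $\lambda_j=\lambda(t_j)$. Let $J$ be the least integer with $t_J\ge(\log k)^{-3}$, and put $T=t_J$. Note that $J\Delta\le\log k$.

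Fix an integer $H$ with $e^{\Delta/H}\le1+\xi$. For $0\le j<J$, divide the primes in $(x^{t_j},x^{t_{j+1}}]$ into $H$ bins. Bin $l$ has lower endpoint $x^{\tau_{jl}}$, where $\tau_{jl}=t_je^{(l-1)\Delta/H}$. The sum of $1/p$ over each bin tends to $\Delta/H$.

Let $\pi$ be the law on $\mathbb Z_{\ge0}^H$ of independent Poisson variables with means $\Delta/H$. Choose $K=K(\xi)$ so that
$$
\sum_{|\mathbf c|\le K}\pi(\mathbf c)Q(\mathbf c)^2\ge(1-\xi)\,\mathbb E_\pi Q^2\tag{9}
$$
for all polynomials $Q$ of degree at most $e^\Delta$, where $|\mathbf c|=\sum_lc_l$. This is possible because these polynomials form a finite-dimensional space.

For $0<|\mathbf c|\le K$, let $B_{j,\mathbf c}$ be the law of $mvr$, defined as follows. We draw $m\sim\beta$. Independently, $v$ is a product of $c_l$ independent primes from bin $l$ for each $l$, drawn with probabilities proportional to $1/p$. Finally $r$ is uniform subject to $mvr\in(x/2,x]$ and to having no prime factor up to $x^{t_{j+1}}$.

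We have $\pi(\mathbf c)\mathbb P(v)\le(1+o(1))e^{-\Delta}/v$ and $mv\le x^{1/2}$. So (7) gives $\pi(\mathbf c)B_{j,\mathbf c}\le e^{O(T)}B_{t_j}$. The laws $B_{j,\mathbf c}$ and $B_{t_{j+1}}$ have disjoint supports. Together with (8), this gives a decomposition
$$
\lambda_jB_{t_j}=\lambda_{j+1}B_{t_{j+1}}+\sum_{0<|\mathbf c|\le K}(1-\xi)\lambda_j\pi(\mathbf c)B_{j,\mathbf c}+q'_jB'_j ,
$$
where $B'_j$ is a probability law. Since $\lambda_{j+1}\le\lambda_j\pi(\mathbf 0)$, we have $q'_j\ge\xi(1-e^{-\Delta})\lambda_j$.

We thus obtain $U=\sum_{s\in\mathcal S}q_s\sigma_s$ with the following states.

- The root $s_0$ has $q_{s_0}\sigma_{s_0}=U-\lambda_0B_\eta$, so $q_{s_0}\ge1-e^{-\gamma}$.
- Block $j$, for $0\le j<J$, consists of the states $(j,\mathbf c)$ with laws $B_{j,\mathbf c}$ and one remainder state with law $B'_j$. Each has probability $\asymp_\xi\eta/t_j$.
- Block $J$ consists of one state $s_*$, with law $B_T$ and probability $\lambda_J$.

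The blocks $j,\dots,J$ have total probability $\lambda_j$. Every state in them satisfies $\sigma_s[d]=\beta[d]$ for $d\le x^{t_j}$. For a remainder state this holds because its law is an affine combination of laws with this property.

**Step 3: The spaces $V_u$.** Define $V_u$ as follows.

- For $u<\xi\eta/2$, it consists of the constants.
- For $\xi\eta/2\le u<\eta$, it consists of the functions that are constant off $s_0$.
- For $t_j\le u<t_{j+1}$, a function $\varphi$ lies in $V_u$ if there is a polynomial $Q$, all of whose monomials $\mathbf c^{\mathbf f}$ satisfy $\sum_lf_l\tau_{jl}\le u$, such that $\varphi(j,\mathbf c)=Q(\mathbf c)$ and $\varphi=Q(\mathbf 0)$ on all later blocks. The other values of $\varphi$ are arbitrary.
- For $u\ge T$, it consists of all functions.

These spaces are increasing and right-continuous, and $V_uV_{u'}\subseteq V_{u+u'}$. We claim that there are $\varphi_d\in V_{t(d)}$ with
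$$
\sum_{d\le x^\theta}\max_s\big|\sigma_s[d]-\varphi_d(s)\big|\ll x^{-\xi\eta/2}.\tag{10}
$$
For $t(d)<\xi\eta/2$, take $\varphi_d=1/d$ and use (5). For $\xi\eta/2\le t(d)<\eta$ or $t(d)\ge T$, take $\varphi_d(s)=\sigma_s[d]$.

Now let $t_j\le t(d)<t_{j+1}$. Write $d=d'd''$, where $d''$ consists of the prime factors above $x^{t_j}$. Then $B_{j,\mathbf c}[d]=\beta[d']\,\mathbb P(d''\mid v)$.

If $d''$ is squarefree, replace $\mathbb P(d''\mid v)$ by the expected number of subsets of the drawn primes whose product is $d''$. This is a constant multiple of $\prod_lc_l(c_l-1)\cdots(c_l-f_l+1)$, where $d''$ has $f_l$ primes in bin $l$. If $d''$ is not squarefree, replace the probability by zero. Keep $\varphi_d(s)=\sigma_s[d]$ at all other states. The resulting function lies in $V_{t(d)}$.

The replacement matters only when $v$ is not squarefree, which has probability $O(x^{-\eta})$. Since $v$ has $O(1)$ divisors and $\sum_{d'}\beta[d']\ll\log x$, this proves (10).

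**Step 4: The hypotheses of Proposition 1.** Order the states by block, starting with the root. Conditions 1 and 3 hold for a large $C_1=C_1(\theta,\xi)$, by the sizes of the $q_s$ and the definition of $V_u$.

For condition 2, let $t_j\le u<t_{j+1}$ and let $s$ lie in a block after $j$. Take $\varphi\in V_u$ with polynomial $Q$. Since $\lambda_{j+1}\ge(1-\xi)\lambda_j\pi(\mathbf 0)$, inequality (9) gives
$$
\mathbb E_q\varphi^2\ge(1-\xi)^2\lambda_j\,\mathbb E_\pi Q^2 .
$$
The orthonormal polynomial of degree $f$ for a Poisson law of mean $\mu$ has squared value $\mu^f/f!$ at zero. By Cauchy–Schwarz,
$$
\frac{Q(\mathbf 0)^2}{\mathbb E_\pi Q^2}\le\sum_{\sum_lf_l\tau_{jl}\le u}\ \prod_l\frac{(\Delta/H)^{f_l}}{f_l!}\le1+\int_1^{(1+\xi)u/t_j}\omega\le(1+\xi)e^{-\gamma}\frac u{t_j}+O(1).
$$
The middle inequality follows from (1). Indeed, each bin has $dt/t$-measure $\Delta/H$, and its points are at most $1+\xi$ times its lower endpoint. Hence
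$$
\mathcal K_u(s)\le(1+O(\xi))\frac{u+O(t_j)}\eta,\qquad
\int_{t_j}^{t_{j+1}}\frac{\mathcal K_u(s)}{u^2}\,du\le(1+O(\xi))\frac\Delta\eta ,
$$
with absolute implied constants.

If $s$ lies in block $j$, the range $u\ge t_j$ contributes at most $1/(q_st_j)=O_\xi(1/\eta)$. For $u<\eta$ we have $\mathcal K_u(s)=O(1)$, so this range contributes $O(1/e_*)$. For the root, $\mathcal K_u(s_0)=O(1)$ for all $u$. Summing over the blocks, every $s$ satisfies
$$
\int_{e_*}^\infty\frac{\mathcal K_u(s)}{u^2}\,du\le(1+O(\xi)+o_k(1))\frac{\log k}\eta=\frac{1+O(\xi)+o_k(1)}{1+\varepsilon}\cdot\frac{2k}\theta .
$$
So condition 2 holds when $\xi$ is small enough.

Draw $(s_1,\dots,s_k)$ from Proposition 1, and then draw $n_i\sim\sigma_{s_i}$ independently. We have
$$
\mathbb P(d_i\mid n_i\text{ for all }i)=\mathbb E\prod_i\sigma_{s_i}[d_i].
$$
Replace each $\sigma_s[d]$ by $\varphi_d(s)$, apply the proposition, and replace back. Since $\sum_{d\le x}\sigma_s[d]\ll\log x$, estimate (10) shows that these probabilities equal $\prod_iU[d_i]$ up to a total error $O(x^{-\xi\eta/3})$. As $U[d]=1/d+O(1/x)$, the required divisibility estimate follows.

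Moreover, the number $N_0$ of coordinates in state $s_*$ always satisfies
$$
N_0T\ge bk\lambda_JT\gg\log k.\tag{11}
$$

**Step 5: Producing a large prime factor.** We now change the joint law of these $N_0$ coordinates without changing any divisibility probability with $d_1\cdots d_k\le x^\theta$.

Put $u_0=T$, and define $u_{l+1}$ by $\lambda(u_{l+1})=\lambda(u_l)/2$. Stop at the first index $L_1$ for which $u_{L_1}$ exceeds a small absolute constant. Then $\frac32u_l\le u_{l+1}\le2u_l$ and $u_l\asymp2^lT$. By (8), the laws $B^{(l)}=B_{u_l}$ satisfy $B^{(l+1)}\le2B^{(l)}$.

Define $B_\infty$ like $B_t$, but with $r$ prime. Every integer in its support has a prime factor above $x^{1-\eta}$. By (7) and the prime number theorem,
$$
B^{(L_1)}=2^{-L_2}B_\infty+(1-2^{-L_2})B''
$$
for some probability law $B''$ and some positive integer $L_2=O(1)$. For $1\le i\le L_2$, put
$$
B^{(L_1+i)}=2^{i-L_2}B_\infty+(1-2^{i-L_2})B'',\qquad u_{L_1+i}=u_{L_1}.
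$$
With $L=L_1+L_2=O(\log\log k)$, we have $B^{(L)}=B_\infty$. For every $l<L$ we have $B^{(l+1)}\le2B^{(l)}$ and $u_l\asymp2^lT$. By (6), and its analogue for $B_\infty$, the laws $B^{(l)}$ and $B^{(l+1)}$ agree on multiples of each $d\le x^{u_l}$.

Suppose that $N_l$ coordinates are conditionally independent with law $B^{(l)}$. Each can be generated by a fair bit, using $B^{(l+1)}$ if the bit is one and $2B^{(l)}-B^{(l+1)}$ otherwise. The probability that $d_i\mid n_i$ depends on the bit only if $d_i>x^{u_l}$. So each joint divisibility probability is a polynomial in the bits of degree at most
$$
R_l=\lceil\theta/u_l\rceil\ll2^{-l}/T.
$$
Replace the bits by those of Lemma 1, and continue with the $N_{l+1}$ coordinates whose bit is one. As long as $N_l\ge2^{-l-1}N_0$, estimate (11) gives
$$
N_{l+1}\ge\frac{N_l}2\Big(1-2\sqrt{2R_l/N_l}\Big)\ge\frac{N_l}2\Big(1-O\big((\log k)^{-1/2}\big)\Big).
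$$
Since $L=O(\log\log k)$, induction yields $N_L\ge2^{-L-1}N_0>0$. Thus some coordinate is always drawn from $B_\infty$. ∎

### A.3 Proof of Theorem 3

Let $F_1,\dots,F_k$ be the factors of degree $D$, and let $\rho_i(p)\le D$ count the roots of $F_i$ modulo a large prime $p$. Take $n$ uniform in $(x/2,x]$, and put $n_i=|F_i(n)|$ and $g_i(p)=\rho_i(p)/p$. Assumption 1 follows from the prime ideal theorem.

Consider the tuples in Assumption 2. Each $d_i$ has $O(1)$ prime factors, so there are $O(x^\theta)$ tuples. If the $d_i$ are pairwise coprime, the Chinese remainder theorem gives an error $O(1/x)$ for each tuple. Otherwise the probability is zero for large $x$, since the resultants of the $F_i$ are nonzero. The total of $\prod_ig_i(d_i)$ over those tuples is $O(\sum_{p>x^a}p^{-2})=o(1)$. Hence the family has level $\theta$ for every $\theta<1$.

By Theorem 1, for a positive proportion of $n$,
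$$
P^+(n_i)\le\max\big(x^{1/\log^2k},\,n_ix^{-\eta}\big)\ll x^{D-\eta}\qquad\text{for all }i.
$$
The other factors of $F$ take values $O(x^{D-1})$. Taking $\theta$ close to one proves the first claim.

For the second, take $n$ uniform among the primes in $(x/2,x]$, and put $g_i(p)=\rho_i(p)/(p-1)$. As $F(0)\ne0$, the roots modulo large primes are nonzero. Each modulus $d_1\cdots d_k$ arises from $O(1)$ tuples and involves $O(1)$ reduced classes. The Bombieri–Vinogradov theorem therefore gives Assumption 2 for every $\theta<1/2$, and we conclude as before. ∎

## B Proof of Auxiliary Results

We first record the duality that both proofs use.

**Lemma 2.** *Let $P$ be a law on a finite set, let $\mathcal V$ be a space of real functions containing the constants, and let $\mathcal B$ be a subset. Suppose that $\mathbb E[|G|\mathbf 1_{\mathcal B^c}]\le\frac12\mathbb E|G|$ for all $G\in\mathcal V$. Then some law supported on $\mathcal B$ has the same expectations as $P$ on $\mathcal V$.*

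*Proof.* The functional $G\mathbf 1_{\mathcal B}\mapsto\mathbb E[G\mathbf 1_{\mathcal B^c}]$ is well defined and has norm at most one with respect to $L^1(P)$. By the Hahn–Banach theorem it is represented by a function $\psi$ with $|\psi|\le1$. The law $(1+\psi)\mathbf 1_{\mathcal B}P$ has the required properties. ∎

### B.1 Proof of Lemma 1

For $G$ of degree at most $R$, Bonami's inequality states that $\|G\|_4\le3^{R/2}\|G\|_2$ (O'Donnell, 2014, Chapter 9). With Hölder's inequality this gives $\|G\|_2\le3^R\|G\|_1$.

Let $\mathcal B$ be the set of strings with at least $N/2-\sqrt{2NR}$ ones. Hoeffding's inequality gives $\mathbb P(\mathcal B^c)\le e^{-4R}$. So $\mathbb E[|G|\mathbf 1_{\mathcal B^c}]\le(3e^{-2})^R\|G\|_1\le\frac12\|G\|_1$, and Lemma 2 applies. ∎

### B.2 Proof of Proposition 1

Constants may depend on $\theta$, $\delta_1$ and $C_1$.

**Step 1: Polynomials in the counts.** For $M\in\mathbb R^{\mathcal S}$ write $\langle M,\varphi\rangle=\sum_sM_s\varphi(s)$. Let $\mathcal V$ be the span of the polynomials
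$$
\prod_j\langle M,\varphi_j\rangle,\qquad\varphi_j\in V_{u_j},\quad\sum_ju_j\le\theta .
$$
Let $M$ be the vector of counts of $(s_1,\dots,s_k)$. The symmetrization of any product $\prod_i\varphi_i(s_i)$ in the proposition equals $G(M)$ for some $G\in\mathcal V$. This follows from inclusion–exclusion over coinciding indices, together with $V_uV_{u'}\subseteq V_{u+u'}$.

For real $M\ge0$ with $\sum_sM_s=k$, put
$$
P(M)=k!\prod_s\frac{q_s^{M_s}}{M_s!},\qquad
\mathcal B=\{M:\ b\le M_s/(kq_s)\le5\text{ for all }s\},\qquad b=\delta_1^4/18 .
$$
We will prove that every $G\in\mathcal V$ satisfies
$$
\sum_{M\notin\mathcal B}|G(M)|P(M)\le\frac12\sum_M|G(M)|P(M),\tag{12}
$$
where both sums are over integer vectors. Lemma 2 then gives a law for the counts. Arranging the states in uniformly random order proves the proposition.

**Step 2: Concentration on $2k$ coordinates.** Choose an orthonormal basis $\phi_0=1,\phi_1,\phi_2,\dots$ of $L^2(q)$ adapted to the spaces $V_u$. Let $e_l$ be the least $u$ with $\phi_l\in V_u$. Then $e_0=0$, and $e_*\le e_l\le T$ for $l\ge1$. Condition 2 gives
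$$
\sum_{l\ge1}\frac{\phi_l(s)^2}{e_l}=\int_{e_*}^\infty\ \sum_{l\ge1:\ e_l\le u}\phi_l(s)^2\,\frac{du}{u^2}\le\mathcal G:=(1-\delta_1)\frac{2k}\theta .
$$

In $L^2(q^{\otimes2k})$, let $\mathcal H_u$ be the span of the products $\prod_i\phi_{l_i}(s_i)$ with $\sum_ie_{l_i}\le u$. Let $Y_s$ be the number of coordinates in state $s$, divided by $2kq_s$.

Take $u=(1+\delta_1)\theta$ and $f\in\mathcal H_u$ with $\|f\|=1$. For each $i$, expand $f=\sum_l\phi_l(s_i)f_{il}$, where $f_{il}$ does not depend on $s_i$. Put $\epsilon_i=\sum_le_l\|f_{il}\|^2$. Then
$$
\sum_i\epsilon_i\le u,\qquad1-\frac{\epsilon_i}{e_*}\le\|f_{i0}\|^2\le1,\qquad\Big\|\sum_{l\ge1}\phi_l(s)f_{il}\Big\|^2\le\mathcal G\epsilon_i .
$$
We also have
$$
\mathbb E[f^2Y_s]=\frac1{2k}\sum_i\Big\|\sum_l\phi_l(s)f_{il}\Big\|^2 .
$$
Since $\mathcal Gu/(2k)=1-\delta_1^2$ and $u/(2ke_*)=O(1/\log k)$, the triangle inequality gives
$$
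1-O(1/\log k)-\sqrt{1-\delta_1^2}\ \le\ \mathbb E[f^2Y_s]^{1/2}\ \le\ 2 .
$$
So for large $k$, the compression to $\mathcal H_u$ of multiplication by $Y_s$ has spectrum in $[2b,4]$.

Multiplication by $Y_s$ maps $\mathcal H_v$ into $\mathcal H_{v+T}$. Hence, for $f\in\mathcal H_\theta$ and $r=\lfloor\delta_1\theta/T\rfloor$,
$$
\|(Y_s-2-b)^rf\|\le(2-b)^r\|f\| .
$$
When $Y_s\notin[b,5]$ we have $|Y_s-2-b|\ge2$. Therefore, for some $c>0$,
$$
\mathbb E\big[f^2;\ Y_s\notin[b,5]\text{ for some }s\big]\le|\mathcal S|(1-b/2)^{2r}\|f\|^2\le e^{-c\log^3k}\|f\|^2.\tag{13}
$$

**Step 3: Doubling.** Given $G\in\mathcal V$, let $f=G(M)$, where $M$ is now *half* the count vector of the $2k$ coordinates. The inclusion $V_uV_{u'}\subseteq V_{u+u'}$ shows that $f\in\mathcal H_\theta$. Also $Y_s=M_s/(kq_s)$.

Let $P_2(M)$ be the law of this vector, whose entries lie in $\frac12\mathbb Z$. Since $(2y)!/(y!)^2\asymp4^y/\sqrt{y+1}$ for $y\ge0$,
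$$
P_2(M)=P(M)^2\,e^{O(\log^2k)} .
$$
There are at most $e^{O(\log^2k)}$ such vectors. Let $\Psi$ be the maximum of $|G|P$ over them, restricted to $\mathcal B$. By (13), at least half of $\|f\|^2$ comes from $\mathcal B$, so $\|f\|^2\le e^{O(\log^2k)}\Psi^2$.

Applying (13) again, now at the integer vectors outside $\mathcal B$, gives
$$
\sum_{M\notin\mathcal B}|G(M)|P(M)\le e^{-\frac c2\log^3k+O(\log^2k)}\,\Psi .
$$
To obtain (12), it remains to prove
$$
\Psi\le e^{O(\log^2k)}\max_{M\text{ integer}}|G(M)|P(M).\tag{14}
$$

**Step 4: Rounding.** Start from a vector $M\in\mathcal B$ that attains $\Psi$, and go through the states in the order of condition 3. If $M_s$ is not an integer, we transfer a half-integer amount between $s$ and its successor $s'$. The last count is then an integer automatically, because the total is $k$.

Each transfer will change the two counts by factors in $[\frac12,\frac32]$, and each count is changed at most twice. So at every transfer,
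$$
M_s\asymp M_{s'}\asymp y:=kq_s .
$$
Conditions 1 and 3 force $e_*/q_s\le T$, so $y\to\infty$ with $k$.

Let $p(z)$ and $W(z)$ be the values of $G$ and $P$ after adding $z$ to $M_s$ and subtracting it from $M_{s'}$. By condition 3, $p$ is a polynomial of degree at most $\theta q_s/e_*=O(y/\log k)$. Stirling's formula and its derivatives give
$$
\alpha:=(\log W)'(0)=O(1),\qquad(\log W)''(z)\ge-C_2/y\quad\text{for }|z|\le\tfrac12\min(M_s,M_{s'}).
$$
Choose positive $y_1,y_2\in\frac12+\mathbb Z$ with $y_1\asymp y_2\asymp y$ such that
$$
\log(y_2/y_1)=\alpha+O(1/y),\qquad y_1+y_2+1\le\min\big(y/C_2,\ \tfrac12M_s,\ \tfrac12M_{s'}\big).
$$
For large $k$, the integer $y_1+y_2$ exceeds $\deg p$.

Put $C(z)=1/\big((y_1+z)!\,(y_2-z)!\big)$ for $-y_1\le z\le y_2$. Then $(\log C)'(0)=\alpha+O(1/y)$. Since $(\log\Gamma)''(v)\ge1/v$, we also have
$$
(\log C)''\le-\frac1{y_1+y_2+1}\le(\log W)''
$$
on this interval. Consequently $C(z)/C(0)\ll W(z)/W(0)$ there.

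Apply Lagrange interpolation at the nodes $z=-y_1,-y_1+1,\dots,y_2$. By the reflection formula, the basis polynomial of the node $z$ has absolute value $C(z)/(\pi|z|C(0))$ at zero. Hence
$$
|p(0)|W(0)\le\sum_z|p(z)|\,W(0)\frac{C(z)}{C(0)}\ll k\max_z|p(z)|W(z).
$$
Transfer the maximizing amount $z$. This makes $M_s$ an integer and loses a factor $O(k)$ in $|G|P$. There are at most $|\mathcal S|=O(\log k)$ transfers, which proves (14) and the proposition. ∎
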